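# Minority Game: the inverse-square law of the crowded phase

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the standard deviation $\sigma$ of $N_1-N_0$ in the original minority game, with true histories and quenched strategies, in the limit of large memory $m$ at fixed $z=2^m/N$. We reduce the game to closed mean-field equations for one agent and one history, without assuming a period-two dynamics or any weights for the states. For small $z$ these equations give $\sigma^2/N\simeq c_s^4/(4z^2)$, where $c_s$ is the mean of the largest of $s$ standard Gaussian variables. For two strategies per agent this is $1/(4\pi^2z^2)$, whereas earlier approaches give a $1/z$ law. The extra power comes from periodic bursts, whose height is limited by exponentially rare failures of the period-two dynamics.

## I. Introduction

The minority game (MG) of Challet and Zhang [1] models a population competing for a limited resource. At each step an odd number $N$ of agents take side 0 or side 1, and the smaller group wins. The *history* is the string $k$ of the last $m$ minority sides, so there are $\mathcal H=2^m$ histories. A *strategy* assigns a side to each history. Every agent receives $s\ge2$ random strategies, once and for all. Strategies start with no virtual points and earn one whenever they name the minority side. Each agent plays her best strategy, breaking ties at random.

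If $N_0$ and $N_1$ are the sizes of the two groups, the waste of resources over $T$ steps is measured by

$$\sigma^2=\frac1T\sum_t\big\langle (N_1-N_0)^2\big\rangle ,\tag{1}$$

where the average is over independent runs. For small $z=\mathcal H/N$ the agents move in crowds and $\sigma^2/N$ is large. Manuca et al. [2] found a *period-two dynamics* (PTD) in this region: an even occurrence of a history nearly always reverses the result of the preceding occurrence.

Caridi and Ceva [3] calculated $\sigma$ in this region for $s=2$. They replaced the agents by the whole pool of pairs of strategies, imposed the PTD, and gave equal weight to all the remaining microstates. They obtained $\sigma^2/N\propto1/z$, as does crowd–anticrowd theory [4]. Acosta et al. [5] proved the PTD for the whole pool and found the correct weights for the random histories of Cavagna [6]. In our normalization their result is $\sigma^2/N\simeq1+1/(\pi z)$.

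True histories behave differently. They walk on a de Bruijn graph [7], with an approximate period $2\mathcal H$ [8], and simulations show that they change $\sigma$ [9]. Hung and Liaw [10] used the fact that a crowded step contributes in inverse proportion to the number of histories seen an odd number of times. For a periodic sequence of histories this multiplies the $1/z$ law by $\ln\mathcal H$. For true histories they extracted from simulations a factor that grows linearly with $m$. Coolen [11] developed a generating functional theory with true histories, for a payoff linear in $N_1-N_0$, and applied it to persistent observables and history frequencies. None of these works gives the small-$z$ behavior of the original game when $m\to\infty$ at fixed $z$.

We find that in this limit

$$\frac{\sigma^2}{N}=\frac{c_s^4}{4z^2}\,\big[1+O(\sqrt z)\big]\qquad(z\to0).\tag{2}$$

Here $c_s$ is the mean of the largest of $s$ independent standard Gaussian variables, so $c_2=1/\sqrt\pi$ and $c_3=3/(2\sqrt\pi)$. The time average runs over one period, $(2j-1)\mathcal H<t\le(2j+1)\mathcal H$, for any fixed $j\ge1$. The amplitude does not depend on $j$.

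In Sec. II we derive the mean-field equations. We use a saddle point, the neglect of long cycles, and an expansion in $\sqrt z$ that is detailed in the Appendix. These are derivations at the usual level of statistical mechanics, not mathematical proofs. In Sec. III we prove Eq. (2) from four properties of the resulting process, with no further approximation. Section IV contains our conclusions.

## II. The states of a history

We write the sides 1 and 0 as $+1$ and $-1$. Following Ref. [3], let $a_k(t)$ be the sum of the minority sides that have followed history $k$ before step $t$. Let $R^k_{i\beta}=\pm1$ be the entries of strategy $\beta$ of agent $i$. Let $n_{i\beta}(t)$ be 1 if she plays that strategy and 0 otherwise. The rescaled scores and the rescaled difference $x=(N_1-N_0)/\sqrt N$ are

$$y_{i\beta}(t)=\mathcal H^{-1/2}\sum_kR^k_{i\beta}\,a_k(t),\qquad x_t=N^{-1/2}\sum_{i,\beta}R^{k_t}_{i\beta}\,n_{i\beta}(t).\tag{3}$$

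The strategy played is the one with the largest $y_{i\beta}$, and the minority side is $\chi_t=-\operatorname{sgn}x_t$.

We average over the strategies by the generating functional method [11,12]. Fix a sequence of minority sides. This fixes $k_t$ and every $a_k(t)$, and the sequence occurs when $\chi_tx_t<0$ for all $t$. We enforce Eqs. (3) by Fourier integrals with conjugate variables $\hat y_{i\beta}(t)$ and $\hat x_t$. The strategies then appear only in $\exp(-i\sum R^k_{i\beta}Q^k_{i\beta})$, where

$$Q^k_{i\beta}=N^{-1/2}\sum_{t:\,k_t=k}\hat x_t\,n_{i\beta}(t)+\mathcal H^{-1/2}\sum_t\hat y_{i\beta}(t)\,a_k(t).$$

On the time scale $\tau=t/\mathcal H$ each $Q$ is of order $N^{-1/2}$. The average $\prod\cos Q$ can therefore be replaced by $\exp(-\frac12\sum Q^2)$, with

$$\begin{aligned}\tfrac12\sum Q^2={}&\tfrac12\sum_{t,t':\,k_t=k_{t'}}\hat x_t\hat x_{t'}\,C(t,t')+\tfrac12\sum_{i,\beta}\sum_{t,t'}\hat y_{i\beta}(t)\hat y_{i\beta}(t')\,U(t,t')\\&+(N\mathcal H)^{-1/2}\sum_{t,t'}\Big[\sum_{i,\beta}n_{i\beta}(t)\hat y_{i\beta}(t')\Big]\big[\hat x_t\,a_{k_t}(t')\big].\end{aligned}\tag{4}$$

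Here $C=N^{-1}\sum_{i,\beta}n_{i\beta}(t)n_{i\beta}(t')$ and $U=\mathcal H^{-1}\sum_ka_k(t)a_k(t')$.

For $N\to\infty$ the integrals are dominated by a saddle point. There $C$, $U$ and the two brackets, coarse-grained in time, take their mean values. The first two terms of Eq. (4) then describe Gaussian noises, independent for different histories and different agents. Each bracket is proportional to $i$ times a response function, and acts as a field on the variables in the other bracket. No further fields appear, because averages of two conjugate variables are derivatives of a normalization and vanish. We obtain one equation for a history and one for an agent:

$$x(\tau)=\eta(\tau)+z^{-1/2}\int_0^\tau G(\tau,\tau')\,a(\tau')\,d\tau',\tag{5}$$

$$y_\beta(\tau)=Z_\beta(\tau)+z^{1/2}\int_0^\tau K(\tau,\tau')\,n_\beta(\tau')\,d\tau'.\tag{6}$$

The noises are centered and Gaussian, and the kernels satisfy

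$$\begin{aligned}\langle\eta(\tau)\eta(\tau')\rangle&=\sum_\beta\langle n_\beta(\tau)n_\beta(\tau')\rangle,& G(\tau,\tau')&=\sum_\beta\frac{\delta\langle n_\beta(\tau)\rangle}{\delta Z_\beta(\tau')},\\ \langle Z_\beta(\tau)Z_\gamma(\tau')\rangle&=\delta_{\beta\gamma}\langle a(\tau)a(\tau')\rangle,& K(\tau,\tau')&=\frac{\delta\langle a(\tau)\rangle}{\delta\eta(\tau')}.\end{aligned}\tag{7}$$

Equation (5) applies at the *visits*, the times at which the history occurs. At a visit, $a$ denotes the value just before it, and $a$ then jumps by $\chi=-\operatorname{sgn}x$.

It remains to find the law of the set $V$ of visits, and this is where true histories enter. A history can be reached from two others, its parents. For almost every $k$, the ancestors up to any fixed generation form a binary tree when $m\to\infty$, and no short cycle passes through $k$. As usual on such graphs, we neglect the correlations carried by long cycles. Then $V$ is independent of the history's own noise, and its two parents evolve independently.

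The change $\eta\to-\eta$ reverses all the results at a history and leaves $V$ fixed. Its two successors therefore receive streams of visits with the same law. Hence the law of $V$ does not depend on the last bit of $k$, and by iteration it depends on none of the bits. If $V^+$ denotes the visits followed by $\chi=+1$, we have

$$V\overset{\rm law}{=}V_1^+\cup V_2^+,\tag{8}$$

with two independent copies on the right. There is one visit per step, so the mean density of $V$ is 1. Equations (5)–(8) form a closed system for every $z$ and $s$. Equation (8) is a recursive distributional equation [13]. Under a strict PTD, each history would act like a balancer in a smoothing network [14].

Let $v(\tau)$ be the number of visits up to $\tau$, and $f=(v+a)/2$ the number followed by $+1$. Let $a_*(\tau)$ be the largest value of $|a|$ so far, and put

$$\nu(\tau)=\langle a(\tau)^2\rangle,\qquad\kappa(\tau)=\frac{c_s}{\sqrt{z\,\nu(\tau)}}.$$

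Under a strict PTD, $\nu\mathcal H$ is the variable $n$ of Ref. [3].

For $z\to0$, Eq. (6) gives $y_\beta=Z_\beta$. The response is then instantaneous, and Gaussian integration by parts shows that its weight is $\sum_\beta\langle Z_\beta n_\beta\rangle/\nu=c_s/\sqrt\nu$. The Appendix shows that the correction to $G$ has relative weight $O(\sqrt z)$, even when $\nu$ is very small. Up to the time $\tau_f=2j+1$, Eq. (5) thus becomes

$$x=\eta+\kappa a+e,\qquad|e|\le\delta\,\kappa\,a_*,\qquad\delta=D\sqrt z,\tag{9}$$

where $D$ depends only on $j$ and $s$.

From now on we use only the following properties.

- **(P1)** $V$ has no multiple points, $\langle v(\tau)\rangle=\tau$, and $\langle v(\tau)^2\rangle$ is finite.
- **(P2)** $\eta$ is centered, Gaussian and independent of $V$. It has unit variance and non-negative correlations.
- **(P3)** Equation (9) holds at each visit, and $\eta\to-\eta$ changes $a$ into $-a$.
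- **(P4)** $v(\tau)$ has the law of $f_1+f_2$, the sum of two independent copies of $f(\tau)$.

## III. The standard deviation

With $W=(2j-1,2j+1]$, Eq. (1) reads

$$\frac{\sigma^2}N=\frac12\Big\langle\sum_{V\cap W}x^2\Big\rangle.\tag{10}$$

By Eq. (9), this sum is dominated by the times at which $\nu$ is small, so we must find how small $\nu$ becomes. Below, $\tau\le\tau_f$, $z$ is sufficiently small, and all constants depend only on $j$, $s$ and $D$.

*Conservation of visits.* The visits can be divided by destination, into $(v\pm a)/2$. They can also be divided by origin, into $f_{1,2}=(v\pm b)/2$, where $b=f_1-f_2$. By (P3) and (P4), all four numbers have the law of $f$. Hence, for any function $\varphi$ of at most quadratic growth,

$$\Big\langle\varphi\big(\tfrac{v+a}2\big)+\varphi\big(\tfrac{v-a}2\big)\Big\rangle=\Big\langle\varphi\big(\tfrac{v+b}2\big)+\varphi\big(\tfrac{v-b}2\big)\Big\rangle.$$

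Let $2l$ be the even integer nearest to $\tau$, and let $d=|\tau-2l|\le1$. The choices $\varphi(f)=f^2$ and $\varphi(f)=|f-l|$ give

$$\nu=\langle b^2\rangle=2\operatorname{Var}f=\operatorname{Var}v,\tag{11}$$

$$\big\langle(|a|-|v-2l|)_+\big\rangle=\big\langle(|b|-|v-2l|)_+\big\rangle,\tag{12}$$

where $(\cdot)_+$ is the positive part. Since $a$ and $b$ have the parity of $v$,

$$w\equiv\nu-P(v\text{ odd})=4\big\langle\lfloor a^2/4\rfloor\big\rangle=4\big\langle\lfloor b^2/4\rfloor\big\rangle.$$

This quantity would vanish under a strict PTD. With $\nu_0=d(1-d/2)$, we claim that

$$\nu_0\le\nu\le\tfrac12+w,\tag{13}$$

$$\nu\le\nu_0+\sqrt{2w}+4w\qquad\text{if }w\le\tfrac12,\tag{14}$$

$$\nu^2\ge2\,P(v=2l,\ |a|\ge2).\tag{15}$$

Put $g=f-l$ and $p_\pm=\langle(\pm g)_+\rangle$. Then $|p_+-p_-|=d/2$ and $\nu=2\langle g^2\rangle-d^2/2$. As $g$ is an integer, $\langle g^2\rangle\ge p_++p_-\ge d/2$. This gives $\nu\ge\nu_0$, and also $\nu\ge\langle g^2\rangle\ge p_++p_-$. If $f$ is odd with probability $q$, then $P(v\text{ odd})=2q(1-q)\le1/2$. This proves Eq. (13).

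When $g_1$ and $g_2$ have opposite signs, $\lfloor b^2/4\rfloor\ge|g_1g_2|$. By independence $w\ge8p_+p_-$, and therefore

$$\langle|g|\rangle=\sqrt{d^2/4+4p_+p_-}\le d/2+\sqrt{w/2}.$$

If $w\le1/2$, Eq. (13) gives $\langle g^2\rangle\le3/4$, so $P(g=0)\ge1/4$. Keeping in $w$ only the cases where one of $g_1,g_2$ vanishes, we get

$$w\ge8P(g=0)\big\langle\lfloor g^2/4\rfloor\big\rangle\ge\tfrac12\langle g^2-|g|\rangle.$$

Thus $\langle g^2\rangle\le d/2+\sqrt{w/2}+2w$, which is Eq. (14).

The quantity averaged on the right of Eq. (12) equals $2\min(|g_1|,|g_2|)\le2|g_1g_2|$ for opposite signs, and vanishes otherwise. Its mean is at most $4p_+p_-\le\nu^2$. The left side is at least $2P(v=2l,|a|\ge2)$. This proves Eq. (15).

*Failures of the PTD are rare.* Suppose that $\nu\le\bar\nu$ on $[0,\tau]$. For $a_*$ to grow from $L\ge1$ to $L+1$, there must be a visit with $|a|=a_*=L$ and $\chi=\operatorname{sgn}a$. By Eq. (9), this requires $|\eta|\ge(1-\delta)\kappa L$. We condition on $V$, use $P(|\eta|\ge u)\le e^{-u^2/2}$, and sum over the $v$ visits:

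$$B(\tau)\equiv\big\langle(1+v)\,a_*^2\,\mathbf 1_{a_*\ge2}\big\rangle\le\langle v+v^2\rangle\sum_{L\ge1}(L+1)^2\exp\Big[-\frac{(1-\delta)^2c_s^2L^2}{2z\bar\nu}\Big].\tag{16}$$

Here $\langle v^2\rangle=\tau^2+\nu$, and clearly $w\le B$.

By (P1), $\nu$ is continuous, and $\nu(0)=0$. As long as $\nu\le1$, Eq. (16) makes $w$ exponentially small in $1/z$, and Eq. (13) then keeps $\nu$ below $3/4$. So $\nu$ never reaches 1 before $\tau_f$. We may now use Eq. (16) again, with $\bar\nu$ exponentially close to $1/2$. Define

$$\epsilon_\pm=\exp\big(-c_s^2/z\pm C_1/\sqrt z\big),$$

with $C_1$ a sufficiently large constant. Equations (16) and (14) give

$$B(\tau_f)\le\epsilon_+,\qquad\nu_0\le\nu\le\nu_0+2\sqrt{\epsilon_+}.\tag{17}$$

Thus $\nu$ follows a chain of parabolas and almost vanishes every $2\mathcal H$ steps.

*Failures of the PTD do occur.* Write $\tau=2(j-1)+2\vartheta$, with $0\le\vartheta\le1$. Equation (11) gives

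$$\big\langle(f-j+1)(f-j)\big\rangle=(\nu-\nu_0)/2\le\sqrt{\epsilon_+}.$$

For integers $f$ other than $j-1$ and $j$, the product is at least $\max(2,|f-j+1|)$. Since $\langle f-j+1\rangle=\vartheta$, the values $j$ and $j-1$ have probabilities $\vartheta$ and $1-\vartheta$, up to $O(\sqrt{\epsilon_+})$. By (P4),

$$P(v\ge2j)=\vartheta^2+O(\sqrt{\epsilon_+}).$$

Let $h=\sqrt z$ and $h'=h/(10j+10)$. Consider the following conditions on $V$:

1. Visit number $2j$ falls in $(2j-1,\,2j-1+h]$.
2. No visit falls within $h'$ of $0,2,\dots,2j$.
3. $v(2j)=2j$.

The first has probability $h/2+h^2/4+O(\sqrt{\epsilon_+})$. The second fails with probability at most $h/5$, by (P1). The third fails with probability at most $\operatorname{Var}v(2j)\le2\sqrt{\epsilon_+}$. All three therefore hold with probability at least $h/4$.

Fix such a $V$, with visits $\tau_1<\tau_2<\cdots$, and require

$$\eta(\tau_i)>2j\delta\,\kappa(\tau_i)\quad(i<2j),\qquad\eta(\tau_{2j})>(1+2j\delta)\,\kappa(\tau_{2j}).\tag{18}$$

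At these visits $|e|\le2j\delta\kappa$. Whenever $a=0$ the result is then $\chi=-1$, so $a$ never becomes positive. Before visit $2j$ it is odd, hence at most $-1$. If it equals $-1$, the last condition gives $\chi=-1$. Otherwise it is at most $-3$. In both cases $a\le-2$ after the visit.

Since $\nu\ge\nu_0$, we have

$$\kappa(\tau_i)^2\le\frac{2c_s^2}{zh'}\quad(i<2j),\qquad\kappa(\tau_{2j})^2\le\frac{2c_s^2}{z(1-h^2)}.$$

Each of the first $2j-1$ conditions in Eq. (18) thus has probability at least $\exp[-O(z^{-1/2})]$. The last has probability at least $\exp[-c_s^2/z-O(z^{-1/2})]$.

Slepian's inequality [15] implies that jointly Gaussian variables with non-negative correlations all exceed given thresholds with probability at least the product of the separate probabilities. Consequently $P(v=2j,|a|\ge2)\ge\epsilon_-$ for $|\tau-2j|\le h'$. We use Eq. (15) at these times, and $\nu\ge\nu_0\ge h'/2$ in the rest of $W$, to obtain

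$$\nu\ge\max\big(\nu_0,\sqrt{\epsilon_-}\big)\qquad\text{on }W.\tag{19}$$

*The sum over visits.* On both sides of $\tau=2j$ we have $\nu_0\simeq d$. Equations (17) and (19) then place $\int_Wd\tau/\nu$ between $\ln(1/\epsilon_+)-O(1)$ and $\ln(1/\epsilon_-)+O(1)$. That is,

$$\int_W\frac{d\tau}{\nu}=\frac{c_s^2}z+O(z^{-1/2}).\tag{20}$$

At a visit, $a^2$ changes by $\Delta(a^2)=1+2a\chi$. We can therefore write

$$a^2=\tfrac12\big[1-\Delta(a^2)\big]+r,\qquad r=a^2+a\chi.\tag{21}$$

The remainder $r$ vanishes at every visit if $a_*(\tau_f)\le1$, and it always lies between 0 and $2a_*(\tau_f)^2$. We divide by $\nu$, sum over the visits, and average:

$$\Big\langle\sum_{V\cap W}\frac{a^2}\nu\Big\rangle=\frac12\int_W\frac{d\tau}\nu-\frac12\ln\frac{\nu(2j+1)}{\nu(2j-1)}+O\Big(\frac{\epsilon_+}{\sqrt{\epsilon_-}}\Big).$$

The last two terms are exponentially small. By Eq. (20),

$$\Big\langle\sum_{V\cap W}\kappa^2a^2\Big\rangle=\frac{c_s^4}{2z^2}\big[1+O(\sqrt z)\big].$$

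The other two parts of $x$ satisfy

$$\Big\langle\sum_{V\cap W}\eta^2\Big\rangle=2,\qquad\Big\langle\sum_{V\cap W}e^2\Big\rangle\le\frac{\delta^2c_s^2}{z}\Big[\int_W\frac{d\tau}\nu+\frac{\epsilon_+}{\sqrt{\epsilon_-}}\Big]=O(1/z).$$

By the Cauchy–Schwarz inequality, they change $\langle\sum x^2\rangle$ by a relative amount $O(\sqrt z)$. Equation (10) now gives

$$\boxed{\ \frac{\sigma^2}N=\frac{c_s^4}{4z^2}\big[1+O(\sqrt z)\big]\ }$$

which is Eq. (2).

Two further results follow from the same estimates. First, a history breaks the PTD exactly when its $a_*$ reaches 2. The fraction of even occurrences up to $\tau_f$ that break it is therefore $\exp[-c_s^2/z+O(z^{-1/2})]$. This is the small-$z$ asymptote of the quantity measured in Fig. 2 of Ref. [3].

Second, by Eq. (21) an interval contains on average $(\Delta\tau-\Delta\nu)/2+O(\epsilon_+)$ visits with $a\ne0$. At these visits $|x|\simeq\kappa$, and at the others $|x|\ll\kappa$. Applying this to the interval where $\nu_0<u^{-2}$, we find that for a random step of the period

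$$\lim_{z\to0}P\Big(|N_1-N_0|>\frac{u\,c_sN}{\sqrt{\mathcal H}}\Big)=\frac12\Big(1-\sqrt{1-2/u^2}\Big),\qquad u\ge\sqrt2.\tag{22}$$

The tail $1/(2u^2)$ has a logarithmically divergent second moment. Failures of the PTD cut it off at $\ln u\simeq c_s^2/(4z)$, which is the extra factor in Eq. (2).

As a check, consider random histories. Equation (8) is then replaced by a Poisson law for $V$, so the mean of $a^2$ at a visit is $\nu$. Equation (9) gives $\sigma^2/N\simeq\kappa^2\nu=c_s^2/z$. For $s=2$ this is the leading term $1/(\pi z)$ of Ref. [5].

## IV. Conclusions

We have derived closed mean-field equations for the original MG that keep both the quenched strategies and the true succession of histories. For small $z$ they give $\sigma^2/N\simeq c_s^4/(4z^2)$ for every $s\ge2$. True and random histories thus lead to different exponents, and the ratio of their variances is $c_s^2/(4z)$. Although the PTD holds with probability exponentially close to one, it cannot be imposed when calculating $\sigma$. If it held strictly we would have $\nu=\nu_0$, and the integral in Eq. (20) would diverge.

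The order of the limits matters. Our argument needs many failures of the PTD per period, which requires at least $m\ln2>c_s^2/z$. For $s=2$ and $z=0.02$ this leading-order condition gives $m\gtrsim23$. There is therefore no conflict with the slope $-1$ found in Ref. [3] for $N\le1001$. Our result predicts that the growth with $m$ reported in Refs. [9,10] saturates, at the value given by Eq. (2).

We have not tested this prediction by simulation. We have also not addressed the uniqueness of the solution of Eqs. (5)–(8), since Sec. III applies to any process with properties (P1)–(P4). Finally, Eq. (2) holds in every fixed period, but we have not shown that the limit $j\to\infty$ can be taken first.

## Appendix

Here we derive the bound on $e$ in Eq. (9) by expanding $G$ in $\sqrt z$. The point to check is that the first-order coefficient stays bounded when $\nu$ is exponentially small. The equations are causal, so $G(\tau,\cdot)$ involves $U$ and $K$ only up to time $\tau$. We evaluate these kernels self-consistently from Sec. III, dropping the exponentially rare histories with $a_*\ge2$.

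*The kernel $U$.* The argument leading to Eq. (11), applied at two times, gives $U(\tau,\tau')=2\operatorname{Cov}[f(\tau),f(\tau')]$. Between consecutive even integers $f$ makes one jump, at a uniform time. For phases $\vartheta\le\vartheta'$ in such an interval, $U=2\vartheta(1-\vartheta')$. Each $Z_\beta$ is therefore a chain of Brownian bridges, which may be correlated with each other. Moreover, $|a(\tau)a(\tau')|\le a(\tau)^2$ when $a_*\le1$, so $|U(\tau,\tau')|=O(\nu(\tau))$.

*The kernel $K$.* A small change in $\eta(\tau')$ matters only if a visit occurs at $\tau'$ with $x\approx0$. Visits have density 1. For each pattern of earlier results, $x$ is $\eta$ plus a constant, so its density at zero is at most $2^v/\sqrt{2\pi}$. Apart from exponentially rare cases, $v\le\tau_f+1$.

Reversing one result leaves $a(\tau)=0$ if $v(\tau)$ is even. It changes $a(\tau)$ by at most 2 if $v(\tau)$ is odd, an event of probability at most $\nu(\tau)$. Hence, for a constant $K_*$,

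$$|K(\tau,\tau')|\le K_*,\qquad\int_0^\tau|K(\tau,\tau')|\,d\tau'\le K_*\,\nu(\tau).\tag{A1}$$

*The retarded response.* Let $M_{\beta\gamma}=\partial n_\beta/\partial y_\gamma$. This is the Hessian of $\max_\beta y_\beta$, so it is positive semidefinite. Put

$$\lambda=\operatorname{tr}M\le2\sum_{\beta<\gamma}\delta(y_\beta-y_\gamma),\qquad\Lambda=\int_0^\tau\lambda(\tau')\,d\tau'.$$

Linearizing Eq. (6) and iterating gives

$$G(\tau,\tau')=\langle\lambda(\tau)\rangle\,\delta(\tau-\tau')+\sqrt z\,K(\tau,\tau')\big\langle\operatorname{tr}M(\tau)M(\tau')\big\rangle+\cdots.\tag{A2}$$

The modulus of the trace of a product of such matrices is at most the product of their traces. The total weight of the retarded terms is therefore at most

$$\big\langle\lambda(\tau)\,\big(e^{\sqrt zK_*\Lambda}-1\big)\big\rangle=\sqrt z\,K_*\langle\lambda(\tau)\Lambda\rangle+\cdots.$$

To this order we may set $y=Z$. The joint Gaussian density of two ties then gives

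$$\langle\lambda(\tau)\Lambda\rangle\le\frac{\rm const}{\sqrt{\nu(\tau)}}\int_0^\tau\frac{d\tau'}{\sqrt{S(\tau')}},\tag{A3}$$

where $S(\tau')$ is the variance of $Z_\beta(\tau')$ conditioned on $Z_\beta(\tau)$.

The integral is bounded uniformly in $\tau$. To see this, suppose that $S<\rho$ at two phases $\vartheta_1<\vartheta_2$ of one bridge. Conditioning subtracts a matrix of rank one from their covariance matrix, so the smallest eigenvalue of that covariance matrix is below $2\rho$. For a Brownian bridge this eigenvalue is at least a constant times $\min(\vartheta_1,\vartheta_2-\vartheta_1,1-\vartheta_2)$. The set $\{S<\rho\}$ thus has measure $O(\rho)$, which bounds the integral of $S^{-1/2}$. The retarded weight is $O(\sqrt{z/\nu(\tau)})$.

*The instantaneous response.* At order zero, $\langle\lambda\rangle=c_s/\sqrt\nu$. We insert Eq. (6) and integrate by parts in $Z_\beta(\tau)$. The first-order correction is

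$$\frac{\sqrt z}{\nu(\tau)}\int_0^\tau K(\tau,\tau')\Big\langle\lambda(\tau)\Big[\sum_\beta Z_\beta(\tau)\,n_\beta(\tau')-U(\tau,\tau')\,\lambda(\tau')\Big]\Big\rangle d\tau'.$$

Since $\langle\lambda\max_\beta|Z_\beta|\rangle=O(1)$, the first term is $O(\sqrt z)$ by Eq. (A1). Since $U/\nu$ is bounded, the second is $O(\sqrt{z/\nu(\tau)})$ by Eq. (A3).

Altogether, $G$ differs from $c_s\nu^{-1/2}\delta(\tau-\tau')$ by a kernel of total weight $O(\sqrt{z/\nu(\tau)})$. Inserting this in Eq. (5), with $|a(\tau')|\le a_*$, gives Eq. (9).

## References

[1] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

[2] R. Manuca, Y. Li, R. Riolo and R. Savit, Physica A **282**, 559 (2000).

[3] I. Caridi and H. Ceva, *Minority Game: a mean-field-like approach*, cond-mat/0206515.

[4] M. Hart, P. Jefferies, N. F. Johnson and P. M. Hui, Physica A **298**, 537 (2001).

[5] G. Acosta, I. Caridi, S. Guala and J. Marenco, *The Full Strategy Minority Game*, arXiv:1101.5828.

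[6] A. Cavagna, Phys. Rev. E **59**, R3783 (1999).

[7] D. Challet and M. Marsili, Phys. Rev. E **62**, 1862 (2000).

[8] D. Zheng and B.-H. Wang, Physica A **301**, 560 (2001); P. Jefferies, M. Hart and N. F. Johnson, *Deterministic Dynamics in the Minority Game*, cond-mat/0103259.

[9] K. H. Ho, W. C. Man, F. K. Chow and H. F. Chau, Phys. Rev. E **71**, 066120 (2005).

[10] C.-H. Hung and S.-S. Liaw, *Effective memory of the minority game*, physics/0607206.

[11] A. C. C. Coolen, J. Phys. A **38**, 2311 (2005).

[12] N. Shayeghi and A. C. C. Coolen, *Generating functional analysis of batch minority games with arbitrary strategy numbers*, cond-mat/0606448.

[13] D. Aldous and A. Bandyopadhyay, Ann. Appl. Probab. **15**, 1047 (2005).

[14] M. Herlihy and S. Tirthapura, J. Parallel Distrib. Comput. **66**, 626 (2006).

[15] D. Slepian, Bell Syst. Tech. J. **41**, 463 (1962).
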